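# Smoothing of terminal Gorenstein 3-folds with semi-ample anticanonical divisor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a projective $\mathbb Q$-factorial Gorenstein 3-fold with terminal singularities can be smoothed whenever its anticanonical divisor is semi-ample.

## 0. Introduction

**Definition 0.1.** Let $X$ be a complex projective Gorenstein 3-fold with terminal singularities and with $-K_X$ semi-ample. Its *anticanonical fibration* is the morphism $f:X\to B$ with connected fibers, onto a normal variety, such that $-mK_X\sim f^*A$ for some $m\ge2$ and some very ample $A$. We put $\kappa=\dim B$.

**Definition 0.2.** A *smoothing* of $X$ is a flat deformation over a disk whose fibers away from the origin are smooth.

**Problem.** Suppose that $X$ as in (0.1) is $\mathbb Q$-factorial. Does it have a smoothing?

The answer is known for the two extreme values of $\kappa$.

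**Theorem 0.3.** *Let $X$ be as in (0.1). It has a smoothing in each of the following cases.*

1. (Namikawa–Steenbrink [NS]) *$K_X\sim0$ and $X$ is $\mathbb Q$-factorial.*
2. (Namikawa [Na2]) *$-K_X$ is ample.*
3. (Minagawa [Mi1]; see also [Mi2]) *$\kappa=3$ and $X$ is $\mathbb Q$-factorial.*

Friedman–Laza [FL], Tenie [Te] and Imagi [Im] have extended the Calabi–Yau and Fano cases to worse singularities and to higher dimensions. Friedman [Fr2] proves unobstructedness for singular Calabi–Yau varieties and for certain anticanonical pairs. We settle the Problem for every $\kappa$, under a hypothesis that covers all three cases of (0.3).

**Main Theorem.** *Let $X$ and $f$ be as in (0.1).*

1. *$X$ has a deformation over a disk whose fibers away from the origin have at most ordinary double points.*
2. *If every prime divisor that $f$ contracts to a point is $\mathbb Q$-Cartier, then $X$ has a smoothing. In particular this holds if $X$ is $\mathbb Q$-factorial.*

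The new cases are $\kappa=1,2$, and the difficulty lies in $\kappa=2$. There $K_X$ can be non-trivial torsion along a 2-dimensional fiber, and every member of $|-K_X|$ and $|-2K_X|$ can be non-normal (Example 3.6). The smooth anticanonical divisor and the Calabi–Yau double cover used in [Mi1] are then unavailable. We use a cyclic cover of arbitrary degree, localize the obstruction to one fiber of $f$, and rule it out there. We do not treat the case where $-K_X$ is nef but not semi-ample.

**Notation.** The singularities of $X$ are isolated rational hypersurface double points. A *node* is an ordinary double point. The link of a singular point $q$ is $L_q$. A Weil divisor $W$ with complex coefficients has a class $[W]_q\in H^2(L_q,\mathbb C)$. The analytic local class group embeds in $H^2(L_q,\mathbb Z)$, so an integral divisor is $\mathbb Q$-Cartier at $q$ exactly when this class vanishes. We put $A_n=\mathbb C[t]/(t^{n+1})$. We always assume that $X$ is singular.

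## 1. Proof of (1) of the Main Theorem

We need two known results.

**Theorem 1.1** ([Am, Theorems 0.1, 0.2]). *Let $(X,\Delta)$ be a projective klt pair.*

1. *If $K_X+\Delta\equiv0$, the Albanese map of $X$ is an étale fiber bundle. Thus $X$ has no isolated singular point if $H^1(\mathcal O_X)\neq0$.*
2. *If $f:X\to B$ is a contraction and $K_X+\Delta\sim_{\mathbb Q}f^*L$, then $L\sim_{\mathbb Q}K_B+\Delta_B$ for a klt pair $(B,\Delta_B)$.*

**Theorem 1.2** ([St1], [St2], [NS, Theorem 2.2]). *Let $\pi:\tilde Y\to Y$ be a good resolution of a 3-dimensional Gorenstein terminal singular point $q$, with exceptional divisor $E$. Then:*

1. *$R^2\pi_*\Omega^2_{\tilde Y}(\log E)(-E)=0$;*
2. *$H^3_E(\tilde Y,\mathbb C)\to H^3(E,\mathbb C)$ is injective;*
3. *$R^1\pi_*\Omega^1_{\tilde Y}(\log E)(-E)\neq0$ unless $q$ is a node.*

Since $q$ is rational, we also have $H^1(E,\mathbb C)=0$, and $H^2(E,\mathbb Z)$ is the Picard group of a neighborhood of $E$. Hence $H^2(E)$ is pure of type $(1,1)$. It therefore injects into the sum of the $H^2$ of the components of $E$.

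Let $D=f^*A$, where $A$ is now a general member of its linear system. Then $D$ is smooth and misses $\operatorname{Sing}X$; it is empty if $\kappa=0$. Applying (1.1) to $(X,D/m)$ gives
$$H^1(\mathcal O_X)=0.$$

If $\kappa=0$, Riemann–Roch gives $\chi(\mathcal O_X)=0$. Hence $K_X\sim0$ and $H^2(\mathcal O_X)=0$. In this case we put $Y=X$, with the trivial group action.

If $\kappa>0$, let
$$\rho:Y=\operatorname{Spec}\bigoplus_{i=0}^{m-1}\omega_X^{\,i}\longrightarrow X$$
be the $\mu_m$-cover branched along $D$. The canonical bundle of $Y$ is trivial outside $\rho^{-1}(D)$.

In both cases
$$\mathcal F=\Omega^1_X(\log D)\otimes\omega_X$$
is an eigensheaf of $\rho_*\Omega^1_Y$. We call its character $\chi$; it is non-trivial if $\kappa>0$. Let $\pi:\tilde Y\to Y$ be the pull-back of a good resolution of $X$, with exceptional divisor $E$.

The next two statements follow the method of Kawamata [Ka] and Namikawa [Na1]; compare [Fr2]. For smooth $X$, Proposition 1.4 is due to Sano [Sa] and Iacono [Ia].

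**Lemma 1.3.** *For every deformation $Y_n$ of $Y$ over $A_n$, the map $H^1(\Omega^1_{Y_n/A_n})\to H^1(\Omega^1_Y)$ is onto.*

*Proof.* Rational singularities are Du Bois, so $H^i(Y,\mathbb C)\to H^i(\mathcal O_Y)$ is onto. By induction on $n$, so is $H^i(Y,A_n)\to H^i(\mathcal O_{Y_n})$. Hence
$$\Phi_n:=H^1(\mathcal O_{Y_n}/A_n)=\ker\big(H^2(Y,A_n)\to H^2(\mathcal O_{Y_n})\big).$$
The map $\Phi_n\to\Phi_0$ is onto, because any lift of an element of $\Phi_0$ to $H^2(Y,A_n)$ can be corrected by an element of $H^2(Y,tA_n)$. So it suffices to show that $d:\Phi_0\to H^1(\Omega^1_Y)$ is onto.

The sheaf $\Omega^1_Y$ is reflexive, so it equals $\pi_*\Omega^1_{\tilde Y}$. A class $v\in H^1(\Omega^1_Y)$ is thus a class in $H^{1,1}(\tilde Y)$ that vanishes on each component of $E$. It then vanishes in $H^2(E,\mathbb C)$, and so comes from $H^2(Y,\mathbb C)$. As $H^2(\mathcal O_Y)=H^2(\mathcal O_{\tilde Y})$, it comes from $\Phi_0$. ∎

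**Proposition 1.4.** *The Kuranishi space of the pair $(X,D)$ is smooth.*

*Proof.* Let $(X_n,D_n)$ be a deformation over $A_n$, and let $\mathcal F_n$ be the relative version of $\mathcal F$. By the $T^1$-lifting theorem [Ka], [FM], it suffices to show that
$$\operatorname{Ext}^1(\mathcal F_n,\omega_{X_n/A_n})\to\operatorname{Ext}^1(\mathcal F_{n-1},\omega_{X_{n-1}/A_{n-1}})$$
is onto. Its Serre dual is the map $H^2(\mathcal F_{n-1})\to H^2(\mathcal F_n)$ given by the sequence
$$0\to\mathcal F_{n-1}\xrightarrow{\,t\,}\mathcal F_n\to\mathcal F\to0 .$$
So we need $H^1(\mathcal F_n)\to H^1(\mathcal F)$ to be onto.

Since $H^1(\mathcal O_X)=0$, a line bundle on $X$ has at most one extension to $X_n$. Hence the cover extends to $Y_n\to X_n$, and $\mathcal F_n$ is the $\chi$-eigensheaf of the direct image of $\Omega^1_{Y_n/A_n}$. Now apply (1.3). ∎

For $p\in\operatorname{Sing}X$ the module $T^1_p$ of first order deformations of $(X,p)$ is cyclic. We obtain a linear form on the tangent space of the Kuranishi space,
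$$\varepsilon_p:\operatorname{Ext}^1(\mathcal F,\omega_X)\to T^1_p/\mathfrak m_pT^1_p\cong\mathbb C .$$
The following is a twisted form of the arguments of [Fr1] and [NS].

**Proposition 1.5.** *If $\varepsilon_p=0$, then $p$ is a node. Moreover there is a class $w\in H^2(\tilde Y,\mathbb C)_\chi$ whose restriction to $L_q$ is non-zero exactly for the points $q$ over $p$.*

*Proof.* The module $H^2_p(\mathcal F)$ is dual to $T^1_p$, so its socle is a line. If $\varepsilon_p=0$, this line maps to zero in $H^2(\mathcal F)$, and so comes from $H^1(X\setminus p,\mathcal F)$. Put $Y^\circ=Y\setminus\operatorname{Sing}Y$. We get a class $\eta\in H^1(Y^\circ,\Omega^1)_\chi$ whose local component $\eta_q\in H^2_q(\Omega^1_Y)$ spans the socle for $q$ over $p$, and is zero otherwise.

Put $I_q=(R^1\pi_*\Omega^1_{\tilde Y}(\log E))_q$. By (1.2)(1) and duality, $I_q$ is a submodule of $H^2_q(\Omega^1_Y)$. Consider
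$$r_q:I_q\to H^1\big(\pi^{-1}(q),\Omega^1_{\tilde Y}(\log E)\otimes\mathcal O_E\big)=\operatorname{Gr}^1_FH^2(L_q).$$
As $H^1(L_q)=0$, the kernel of $r_q$ is the module in (1.2)(3). At a node, the class of a plane has non-zero image under $r_q$. So $I_q\neq0$ in all cases, and $I_q$ contains the socle.

It follows that $\eta$ extends to $H^1(\Omega^1_{\tilde Y}(\log E))=\operatorname{Gr}^1_FH^2(Y^\circ)$. By (1.2)(2) the map $H^2(\tilde Y)\to H^2(Y^\circ)$ is onto. Hence $\eta$ comes from some $w\in H^{1,1}(\tilde Y)_\chi$.

The class $w|_{L_q}$ lies in a Hodge substructure of type $(1,1)$, so it vanishes exactly when $r_q(\eta_q)=0$. In particular it vanishes if $q$ is not over $p$.

Conversely, suppose $w|_{L_q}=0$. On a small neighborhood $\tilde U$ of $\pi^{-1}(q)$, the class $w$ is then a combination of exceptional divisors. Rationality gives $H^1(\tilde U,d\mathcal O)\cong H^2(\tilde U,\mathbb C)$, so the same holds in $H^1(\tilde U,\Omega^1)$. Thus $\eta_q=0$.

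Hence, for $q$ over $p$, the map $r_q$ does not kill the socle. It is therefore injective, and $q$ is a node by (1.2)(3). ∎

*Proof of (1).* Choose a tangent vector outside the kernels of all the non-zero forms $\varepsilon_p$. By (1.4) it is tangent to a deformation over a disk. If $\varepsilon_p\neq0$, the total space is smooth at $p$, so the nearby fibers are smooth near $p$. The remaining singular points are nodes by (1.5), and a node deforms only to a node or to smooth points. ∎

The same argument gives a smoothing if $\varepsilon_p\ne0$ for every $p$.

## 2. Proof of (2) of the Main Theorem for $\kappa\neq2$

We first move the obstruction into a single fiber.

**Proposition 2.1.** *Suppose $\varepsilon_p=0$, and let $Z=f^{-1}(f(p))$. There is a divisor $W$ on $Y$ with complex coefficients, supported on $\rho^{-1}(Z)$ and of character $\chi$, such that $[W]_q\neq0$ exactly for the points $q$ over $p$.*

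*Proof.* Let $h:\tilde Y\to B$ be the natural map, and put $b=f(p)$. We show that the restriction of $w$ to $h^{-1}(b)$ is the class of a divisor supported on $h^{-1}(b)$. We may then take for $W$ the $\chi$-component of its image in $Y$.

If $\kappa=0$, this holds because $H^2(\mathcal O_{\tilde Y})=0$.

Let $\kappa>0$. The group acts trivially on $\tilde D=h^{-1}(A)$ and $\chi\neq1$, so $w|_{\tilde D}=0$. Thus $w$ comes from $H^2_c(\tilde Y\setminus\tilde D)$. Over the affine variety $B^\circ=B\setminus A$, the decomposition theorem [BBD] gives
$$Rh_*\mathbb C[3]\cong\bigoplus_iP_i[-i]$$
with each $P_i$ a semisimple perverse sheaf. Hence
$$H^2_c(\tilde Y\setminus\tilde D)=\bigoplus_iH_c^{-1-i}(B^\circ,P_i),\qquad H^2(h^{-1}(b))=\bigoplus_i\mathcal H^{-1-i}(P_i)_b .$$
By Artin vanishing only the terms with $i\le-1$ occur on the left. By perversity only those with $i\ge-1$ occur on the right. So the restriction of $w$ lies in $\mathcal H^0(P_{-1})_b$.

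This space is the stalk of the summand of $P_{-1}$ supported at $b$. It is therefore in the image of
$$H^2_{h^{-1}(b)}(\tilde Y)=H_4(h^{-1}(b)),$$
which is spanned by the divisors in $h^{-1}(b)$. ∎

**Lemma 2.2.** *If $\kappa=1$, then $B=\mathbb P^1$ and $-K_X$ is linearly equivalent to a fiber.*

*Proof.* Let $F$ be a general fiber, and write $-K_X\equiv\lambda F$. By (1.1)(2) we have $B=\mathbb P^1$ and $\lambda\le2$.

If $\lambda=2$, pull $X$ back to a double cover of $\mathbb P^1$ branched at four general points. The result has $K\equiv0$, $H^1(\mathcal O)\neq0$ and isolated terminal singular points, contrary to (1.1)(1). So $\lambda<2$.

Riemann–Roch gives
$$24\big(1+h^2(\mathcal O_X)\big)=-K_X\cdot c_2(X)=\lambda\,c_2(F).$$
As $K_F$ is torsion, $c_2(F)\in\{0,12,24\}$. Hence $h^2(\mathcal O_X)=0$, $\lambda=1$, and $F$ is a K3 surface.

Write $f_*\omega_X=\mathcal O(d)$. Then $H^1(\mathcal O(d))\subset H^1(\omega_X)=0$, so $d\ge-1$. Thus $K_X+F$ is linearly equivalent to an effective divisor, which is numerically trivial and hence zero. ∎

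*Proof of (2) for $\kappa\neq2$.* Suppose $\varepsilon_p=0$, and take $W$ from (2.1). The cover $\rho$ splits over a neighborhood of $Z$. For $\kappa=0$ this is clear. For $\kappa=1,3$, the bundle $\omega_X$ is pulled back from $B$, by (2.2) and by the base point free theorem respectively. So near $Z$ the cover is given by a root of a unit at $f(p)$, and it splits.

The components of $W$ are therefore $\mathbb Q$-Cartier by hypothesis. This contradicts $[W]_q\neq0$. Hence every $\varepsilon_p$ is non-zero, and $X$ has a smoothing. ∎

## 3. Proof of (2) of the Main Theorem for $\kappa=2$

Now $f$ is an elliptic fibration, and we assume the hypothesis of (2). Let $p$ be a node, $b=f(p)$ and $Z=f^{-1}(b)$. Let $V$ be a sufficiently small conical Stein neighborhood of $b$, so that $N=f^{-1}(V)$ retracts onto $Z$.

By (1.5) and (2.1), applied to a connected component of $\rho^{-1}(N)$, it is enough to prove the following.

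**Proposition 3.1.** *There is no triple $(U,G,W)$ with the following properties:*

- *$U\to N$ is a connected finite étale Galois cover with group $G$, and $K_U\sim0$;*
- *$W$ is a divisor on $U$ with complex coefficients, supported over $Z$, and $gW\in\mathbb C^*W$ for all $g\in G$;*
- *$[W]_q\neq0$ exactly for the points $q$ over $p$.*

We use the following known results.

**Theorem 3.2.**

1. ([Ko, Theorem 2.4 and its proof]) *Let $X\to\bar X\leftarrow X^+$ be a flop of Gorenstein terminal 3-folds. Near the image of a flopping curve, $\bar X$ has an analytic involution that acts by $-1$ on the local class group and lifts to an isomorphism between $X$ and $X^+$.*
2. (Kollár; analytic version [Ta]) *Let $\varphi:U\to S$ be a projective surjective morphism of irreducible complex spaces, where $U$ has rational singularities. Then every $R^i\varphi_*\omega_U$ is torsion free.*

Suppose that a triple as in (3.1) exists. Since the divisors in $Z$ are $\mathbb Q$-Cartier, we have $G\neq1$.

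**Lemma 3.3.** *We may assume that $f$ factors as $X\to B'\to B$, where $B'\to B$ is birational and all fibers of $X\to B'$ are curves.*

*Proof.* First, our assumptions survive a flop over $B$. Flopping curves are trees of rational curves, so the cover $U$ passes to the flop. By (3.2)(1), the singular points before and after correspond equivariantly and isomorphically. Under this correspondence the local class of a divisor is minus that of its strict transform.

Let $f_1:X\to B_1$ be a factorization with $B_1\to B$ birational, and suppose that the fiber over $b_1$ contains a divisor. Let $F\neq0$ be the divisorial part of the scheme-theoretic fiber. It is $\mathbb Q$-Cartier by hypothesis. For $H$ sufficiently ample on $B_1$, the system $|f_1^*H-F|$ has no fixed component.

Take a general member $M$, and run the $(K_X+\epsilon M)$-minimal model program over $B_1$ (see [Fu, §4.9] for the non-$\mathbb Q$-factorial case). Since $M$ is movable and $K_X$ is numerically trivial over $B_1$, every step is a flop. At the end $-F$ is nef over $B_1$, and hence semi-ample over $B_1$ by log abundance [KMM].

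We get a factorization through a birational morphism $B_2\to B_1$. It is not an isomorphism, because no multiple of $F$ is a pull-back from $B_1$. So the Picard number of the base increases. It is bounded by that of $X$, so the process stops. ∎

Let $\varphi:U\to S$ and $U\to V'$ be the Stein factorizations of $U\to B'$ and $U\to V$. Then $V'$ is Stein and contractible, and $S\to V'$ is proper and bimeromorphic. Let $\Theta\subset S$ be the inverse image of $b$. It is connected, and it is a curve because $W\neq0$.

**Lemma 3.4.** *After replacing $U$ by a further étale Galois cover of $N$ and shrinking $V$, the following hold.*

1. *$S$ is smooth, $\varphi$ is flat, and the fibers over $\Theta$ are reduced cycles of rational curves (type $I_n$, $n\ge1$).*
2. *$\Theta$ is an ADE tree of $(-2)$-curves.*

*Proof.* **Step 1: $H^1(U,\mathbb Z)\neq0$.** Pull back to $U$ a resolution of $N$ on which the reduced inverse image of $Z$ is a simple normal crossing divisor. We get a connected projective surface $P$ with a free action of $G$.

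By (3.2)(2), the second direct image of $\mathcal O_U\cong\omega_U$ on $V'$ vanishes. As $U$ has rational singularities, this gives $H^2(\mathcal O_P)=0$. Since $|G|>1$ divides $\chi(\mathcal O_P)$, we get $H^1(\mathcal O_P)\neq0$. This group is a quotient of $H^1(P,\mathbb C)=H^1(U,\mathbb C)$.

**Step 2: choice of the cover.** Units on $U$ come from $V'$ and so have logarithms. Hence $H^1(U,\mathbb Z)$ injects into $H^1(U,\mathcal O_U)$. By (3.2)(2), it therefore injects into $H^1(F,\mathbb Z)$ for a smooth fiber $F$.

Thus the image $\Lambda$ of $H_1(F,\mathbb Z)$ in $H_1(U,\mathbb Z)/\text{torsion}$ is non-zero, $G$-stable and of finite index. Pass to the corresponding cover, which is Galois over $N$, and pull back $W$. A surjection $\Lambda\to\mathbb Z$ now gives a class $\beta\in H^1(U,\mathbb Z)$ that is primitive on smooth fibers.

**Step 3: the fibers.** Let $s\in S$. A general smooth surface germ in $U$ meeting $\varphi^{-1}(s)$ is finite over $(S,s)$. So $(S,s)$ has finite local fundamental group, and $(S,s)=(\mathbb C^2,0)/H$ with $H$ acting freely off the origin.

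The fiber $\varphi^{-1}(s)$ has codimension two, and the links of the singular points of $U$ are simply connected. So the normalized base change $U^\sharp\to(\mathbb C^2,0)$ is étale over $U$. It is flat over $(\mathbb C^2,0)$, and its central fiber $F^\sharp$ is a Gorenstein curve with trivial dualizing sheaf.

The trace map from the first direct image of the relative dualizing sheaf to $\mathcal O_{\mathbb C^2}$ is onto and generically bijective. By (3.2)(2) it is an isomorphism. Base change and duality give
$$h^0(\mathcal O_{F^\sharp})=h^1(\mathcal O_{F^\sharp})=1 .$$

The class $\beta$ is primitive on $F^\sharp$, because it is primitive on nearby fibers. So the seminormalization of $F^\sharp_{\rm red}$ has positive arithmetic genus, and so has $F^\sharp_{\rm red}$. By duality there is a non-zero map $\mathcal O_{F^\sharp_{\rm red}}\to\mathcal O_{F^\sharp}$. It sends $1$ to a non-zero constant killed by the nilradical, so $F^\sharp$ is reduced.

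Comparing arithmetic genera shows that $F^\sharp$ is seminormal. Being Gorenstein, it is nodal. Since its dualizing sheaf is trivial, it is a smooth elliptic curve or a cycle.

**Step 4: $S$ is smooth.** On a smooth fiber, $\beta$ determines the period $\tau$ modulo $\mathbb Z$. The bounded function $e^{2\pi i\tau}$ extends holomorphically to $S$, and it vanishes exactly where $F^\sharp$ is a cycle. It is constant on $\Theta$. It vanishes at the image of a point over $p$, since $U$ is singular there. So $F^\sharp$ is a cycle for all $s\in\Theta$.

A group acting freely on a cycle acts by rotations, because it can stabilize neither a node nor a component. As $\beta|_{F^\sharp}$ is pulled back from $F^\sharp/H$, it is divisible by $|H|$. Hence $H=1$, which proves (1).

Finally, $\beta$ gives a section of $R^1\varphi_*\mathcal O_U\cong\omega_S$. It has no zero on $\Theta$, since $H^1(F,\mathbb C)\cong H^1(\mathcal O_F)$ for a cycle $F$. So $K_S$ is trivial near the contractible curve $\Theta$, which proves (2). ∎

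Let $\Sigma\subset U$ be the curve formed by the singular points of the fibers of $\varphi$. Near $z\in\Sigma$, the space $U$ has an equation
$$uv=\psi_1\cdots\psi_k,$$
where the $\psi_i$ are irreducible functions on $S$. They define distinct branches, since $U$ has isolated singularities, and they correspond to the branches of $\Sigma$. Put
$$P_i=\{u=\psi_i=0\},\qquad P_i'=\{v=\psi_i=0\}.$$
The local class group is generated by the $P_i$, with the single relation $\sum P_i=0$, and $P_i'=-P_i$.

Near $z$, a divisor supported over $\Theta$ has the form $\sum(a_iP_i+a_i'P_i')$, plus a combination of Cartier divisors. Therefore
$$\text{its class at $z$ vanishes if and only if $a_i-a_i'$ is independent of $i$.}\tag{$*$}$$

Let $E\subset\Theta$ be a component. The components of $\Sigma$ over $E\cong\mathbb P^1$ are étale over it, so they are disjoint sections. They cut $\varphi^{-1}(E)$ into a cycle of surfaces, each fibered over $E$ in chains of rational curves.

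Let $R$ be the union of those sections, over all $E\subset\Theta$, along which the two adjacent sheets have different coefficients in $W$. It is $G$-stable. By $(*)$ it has the following properties.

- **(a)** Every point over $p$ lies on $R$.
- **(b)** At every other point of $R$, all branches of $\Sigma$ belong to $R$.

As $p$ is a node and $\Theta$ has normal crossings, every singular point of $U$ on $R$ is a node.

**Lemma 3.5.** *If a component $C$ of $R$ contains a node of $U$, then it contains exactly two.*

*Proof.* Let $C$ lie over $E$, and let $T\neq T'$ be the two adjacent surfaces. Let $z\in C$ be a node. Choose coordinates at $z$ with
$$uv=st,\qquad E=\{s=0\},\qquad T=\{u=s=0\},\qquad T'=\{v=s=0\}.$$

*We claim that $T'$ is a translate of $T$.* The sum of the distinct translates of $T$ is the pull-back of a prime divisor in $Z$, so it is $\mathbb Q$-Cartier. Suppose $T'$ is not among them. By $(*)$, some translate $gT$ then contains $\{u=t=0\}$ but not $\{v=t=0\}$.

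Thus $g$ sends $E$ to an adjacent component of the tree $\Theta$. It must interchange the two components, so it fixes $\varphi(z)$ and rotates the cycle $F=\varphi^{-1}(\varphi(z))$. The chains $T\cap F$ and $gT\cap F$ both start at $z$ and leave it in the same direction. So $gz=z$, which contradicts freeness. This proves the claim.

Write $T'=gT$, and let $C_-$ be the other boundary section of $T$. As $g$ cannot stabilize $C\cong\mathbb P^1$, we have $gC_-=C$.

Let $\nu\geq1$ be the number of nodes of $U$ on $C$. Along $C$ the Cartier divisor $\varphi^*E$ has normal crossings. The natural map
$$\mathcal O(\varphi^*E)|_C\to N_{C/T}\otimes N_{C/T'}$$
vanishes exactly at these nodes, each time to order one. Hence
$$(C^2)_T+(C_-^2)_T=(C^2)_T+(C^2)_{T'}=E^2+\nu=\nu-2 .$$

The surface $T$ is smooth along $C$ and $C_-$, and has only singularities of type $A$. Its minimal resolution is a ruled surface whose fibers are reduced chains joining $C_-$ to $C$. If these fibers have $k$ nodes in all, then $(C^2)_T+(C_-^2)_T=-k$. So $\nu=2-k$, and it remains to exclude $k=1$.

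If $k=1$, then $T$ is smooth and has a single reducible fiber $L+L'$, with $C\cdot L=C_-\cdot L'=1$. The class $C-C_-$ is an integral combination of $L$ and $L'$. Intersecting with $L$ gives
$$C-C_-\sim aL+(a+1)L',\qquad a\in\mathbb Z .$$
The right side has non-zero degree for every ample divisor, since $a$ and $a+1$ cannot have opposite signs. The left side has degree zero for an ample divisor pulled back from $X$, since $C=gC_-$. This is a contradiction, so $\nu=2$. ∎

*Proof of Proposition 3.1.* By (a), some connected component $R_0$ of $R$ contains a point over $p$. Each component of $R_0$ contains a node of $U$, and hence exactly two by (3.5).

The components of $R_0$ map isomorphically onto components of $\Theta$. So the dual graph of $R_0$ maps locally injectively to the dual graph of $\Theta$, and it is a tree.

Suppose $R_0$ has $r$ components. There are $2r$ incidences between these components and nodes of $U$. The $r-1$ double points of $R_0$ account for $2r-2$ of them. So there are two distinct nodes $z_1,z_2\in R_0$ at which only one branch of $\Sigma$ belongs to $R$.

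By (b), both lie over $p$. Hence $z_2=gz_1$ for some $g\neq1$, and $gR_0=R_0$. But an automorphism of a tree of smooth rational curves has a fixed point. This contradicts the freeness of the action. ∎

This completes the proof of the Main Theorem.

The hypothesis in (2) cannot be omitted, by [Mi1, Example 3.7]. The following example shows that the situation treated in this section does occur.

**Example 3.6.** Blow up nine smooth points of an irreducible nodal plane cubic, chosen so that the strict transform $C$ has normal bundle of order 3. We get a Halphen surface $S$ on which $|3C|$ is an elliptic pencil, while $|-K_S|=\{C\}$ and $|-2K_S|=\{2C\}$.

Let $X$ be the blow-up of $S\times\mathbb P^1$ along $C\times\{0,\infty\}$. It has two nodes. It is factorial, since the two exceptional divisors are irreducible and Cartier.

Let $T,H_0,H_\infty$ be the strict transforms of $C\times\mathbb P^1$, $S\times0$ and $S\times\infty$; they are pairwise disjoint. Let $C^*$ and $H$ be the pull-backs of $C$ and of a point of $\mathbb P^1$. Then
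$$-K_X\sim T+2H\sim C^*+H_0+H_\infty .$$
So $|-3K_X|$ is free and $\kappa=2$. The non-normal surface $T\cong C\times\mathbb P^1$ is contracted to a point, and $K_X|_T$ has order 3. Every member of $|-K_X|$ and of $|-2K_X|$ contains $T$.
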